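\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate, esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand\norm[1]{\left\Vert {#1}\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Averaging of oscillatory surface integrals]{Averaging of oscillatory surface integrals by the divergence theorem}
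\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Lee and Shahgholian showed that a rapidly oscillating periodic function averages out on a $C^1$-hypersurface whose normal is irrational almost everywhere. We give a half-page proof of their theorem, which also covers its extension to Lipschitz surfaces by Geng and Zhuge. The proof uses the divergence theorem, the Riemann--Lebesgue lemma and Fej\'er's theorem. We also give a short proof of the application to elliptic systems with oscillating Dirichlet data, for coefficients that are merely H\"older continuous.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:intro}

Let $\Omega\subset\R^n$ be a bounded domain with boundary $\Gamma$, and consider the elliptic system
\begin{equation}\tag{$L_\e$}\label{eq:Le}
\begin{dcases}
-\nabla \cdot \left( A\left(\frac{x}{\e}\right) \nabla u_\e \right) = 0 & \text{in }\Omega, \\
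u_\e(z) = g \left(z,\frac{z}{\e}\right) & \text{on }\Gamma,
\end{dcases}
\end{equation}
where $A$ and $g(z,\cdot)$ are $\Z^n$-periodic. As $\e\ra0$, the equation homogenizes by the classical theory \cite{BLP}. The fate of the boundary condition depends on the position of $\Gamma$ relative to the lattice, and the basic question is whether
\begin{equation}\label{eq:osc-int}
\lim_{\e\ra 0}\int_\Gamma g \left(z,\frac{z}{\e}\right) d\sigma_z = \int_\Gamma\int_{\T^n} g(z,y)\,dy\,d\sigma_z.
\end{equation}

For smooth curved surfaces, \eqref{eq:osc-int} follows from the method of stationary phase. The main theorem of Kim, Lee and Shahgholian \cite[Theorem 1.1]{KLSh} does without curvature. It states that \eqref{eq:osc-int} holds if $\Gamma$ is a compact $C^1$-hypersurface whose normal is irrational almost everywhere, $g$ is bounded and measurable, and the functions $g(z,\cdot)$ are equicontinuous. They call the hypothesis on $\Gamma$ the irrational direction dense condition (IDDC). Their proof approximates $\Gamma$ by tangent hyperplanes at a mesoscopic scale. It combines a weighted Weyl lemma, the theorems of Egoroff and Lusin, a Vitali covering and a partition of unity.

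The simplest proof that we know of is due to Geng and Zhuge \cite[Theorem 2.1]{GZ}, who also extended the result to Lipschitz surfaces and integrable data. It too passes through tangent hyperplanes, using an ergodic lemma, dyadic cubes of a specially constructed intermediate size, and two applications of Egoroff's theorem. Kra, Shah and Sun \cite{KSS} proved the analogous statement for almost everywhere differentiable curves, again by a local analysis on short arcs. Analytic curves had been treated by Randol \cite{R}.

Our purpose is to show that no approximation of $\Gamma$, and hence no intermediate scale, is needed. As in Weyl's criterion \cite{W}, it is enough to consider one exponential $e^{2\pi i k\cdot x/\e}$. If the vector $a$ is orthogonal to $k$, then the field $a\,e^{2\pi i k\cdot x/\e}$ is divergence free. Its flux through $\Gamma$, weighted by a test function, is therefore a volume integral with no factor $\e^{-1}$, and this tends to zero by the Riemann--Lebesgue lemma. So any weak limit of the exponential on $\Gamma$ vanishes wherever the normal is not parallel to $k$. This gives the theorem of \cite{KLSh} in the stronger form of \cite{GZ}.

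\begin{theorem}\label{theorem:osc-int}
Let $\Gamma\subset\R^n$ ($n\geq2$) be a compact $C^1$ or Lipschitz hypersurface satisfying IDDC. Let $g$ be a measurable function on $\Gamma\times\T^n$ such that $g(z,\cdot)$ is continuous for a.e.\ $z$, and $G(z):=\max_{y}|g(z,y)|$ is integrable on $\Gamma$. Then \eqref{eq:osc-int} holds.
\end{theorem}

\begin{remark}\label{remark:credit}
The divergence theorem is a classical means of passing between the Fourier transforms of a domain and of its boundary; see \cite{H} and \cite{BHI}. There the field is parallel to the frequency, and decay on the boundary yields decay in the domain. We take the field orthogonal to the frequency and argue in the opposite direction. The reduction to exponentials by smoothing in $y$ is standard, and it is also the last step in \cite{GZ}.
\end{remark}

\begin{remark}\label{remark:sharp}
IDDC cannot be dropped. Suppose that $S\subset\Gamma$ has positive measure and lies in a hyperplane $\{k\cdot x=c\}$ with $k\in\Z^n\setminus\{0\}$. For $g(z,y)=1_S(z)\cos(2\pi k\cdot y)$, the integral on the left of \eqref{eq:osc-int} is $\sigma(S)\cos(2\pi c/\e)$, while the right side is zero. Examples of this kind for \eqref{eq:Le} are given in \cite[Subsection 4.4]{KLSh}.
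\end{remark}

We now return to \eqref{eq:Le}. Its homogenization with a rate is known for smooth uniformly convex domains \cite{GM2}, \cite{AKMP} and for domains of finite type \cite{Z}. Equations in non-divergence form are treated in \cite{F}. Under IDDC alone, \cite[Theorem 1.5]{KLSh} shows, for $A\in C^{1+[n/2]}$ and $\Gamma\in C^{1,\mu}$, that the limit problem is
\begin{equation}\tag{$\overline{L}$}\label{eq:Lov}
\begin{cases}
-\nabla \cdot( \overline{A} \nabla \overline{u}) = 0 & \text{in }\Omega,\\
\overline{u} = \overline{g} & \text{on }\Gamma,
\end{cases}
\end{equation}
where $\overline A$ is the homogenized coefficient and
\begin{equation}\label{eq:gov}
\overline{g}(z) := \int_{\T^n} w(z,y) g(z,y)\,dy.
\end{equation}
The matrix weight $w$, defined in \eqref{eq:w} below, comes from a half-space problem. The proof in \cite{KLSh} relies on the expansion of the Poisson kernel in \cite{AL2}, on regularity theory for the degenerate system of \cite{GM1}, and on Poisson representations in half-spaces \cite{GM2}, \cite{P}. We use none of these. Our only tools, besides Theorem \ref{theorem:osc-int} and classical theory, are the uniform a priori estimates of Avellaneda and Lin \cite{AL1}, which are also used in \cite{KLSh}.

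\begin{theorem}\label{theorem:bdry-hom}
Let $A$ be uniformly elliptic and H\"older continuous on $\T^n$, and let $\Omega\subset\R^n$ ($n\geq2$) be a bounded $C^{1,\mu}$-domain ($0<\mu\leq1$) whose boundary $\Gamma$ satisfies IDDC. Let $g\in L^\infty(\Gamma\times\T^n;\R^m)$ be continuous in its second variable. Then the solutions $u_\e$ of \eqref{eq:Le} converge locally uniformly in $\Omega$, as $\e\ra0$, to the solution $\overline u$ of \eqref{eq:Lov}.
\end{theorem}

\begin{remark}\label{remark:credit-hom}
Comparing a solution with a Dirichlet corrector, as we do in Lemma \ref{lemma:normal}, is the idea of \cite{AL2}. The description of that corrector by half-space solutions comes from \cite{AKMP}. We replace the quantitative comparison made in \cite{AKMP} and \cite{KLSh} by a blow-up, which at the same time constructs the half-space solution and shows that $w$ is continuous. For smooth $A$, finer regularity of $\overline g$ is proved in \cite{SZ}.
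\end{remark}

Section \ref{section:notation} fixes the notation. Section \ref{section:osc-int} contains the whole proof of Theorem \ref{theorem:osc-int}. In Section \ref{section:bdry-hom} we deduce Theorem \ref{theorem:bdry-hom} and identify our weight $w$ with that of \cite{KLSh}.

\section{Notation and Terminology}\label{section:notation}

We write $\T^n=\R^n/\Z^n$ and identify functions on $\T^n$ with periodic functions on $\R^n$. Surface measure is denoted by $\sigma$, and $B_r(z)$ is the ball with center $z$ and radius $r$. Repeated indices are summed.

By a \emph{compact Lipschitz hypersurface} we mean a compact set $\Gamma$ with $\sigma(\Gamma)<\infty$, almost every point of which has an open neighborhood $U$ such that
\begin{equation}\label{eq:local}
\Gamma\cap U=\p D\cap U\quad\text{for some bounded Lipschitz domain }D.
\end{equation}
Every compact $C^1$-hypersurface is of this kind. The unit normal $\nu$ exists almost everywhere and is determined up to sign. On the boundary of a domain we take it to point inward.

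\begin{definition}[\cite{KLSh}]\label{definition:iddc}
$\Gamma$ satisfies \emph{IDDC} if, for almost every $z\in\Gamma$, the normal $\nu(z)$ is parallel to no vector of $\Z^n\setminus\{0\}$.
\end{definition}

The coefficient $A=(A_{ij}^{\alpha\beta})$, with $1\leq i,j\leq n$ and $1\leq\alpha,\beta\leq m$, is \emph{uniformly elliptic} if, for some $\lambda>0$,
\[
\lambda|\xi|^2\leq A_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\leq\lambda^{-1}|\xi|^2\qquad(\xi\in\R^{n\times m},\ y\in\T^n).
\]
Its adjoint is $(A^*)_{ij}^{\alpha\beta}=A_{ji}^{\beta\alpha}$, and $I$ is the $m\times m$ identity matrix. A system for an $m\times m$ matrix is understood column by column. As in \cite{KLSh}, the solution of a Dirichlet problem with bounded measurable data is the Poisson integral of the data.

\section{Oscillatory Surface Integrals}\label{section:osc-int}

In this section $\Gamma$ is a compact Lipschitz hypersurface satisfying IDDC.

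\subsection{A Riemann--Lebesgue Lemma on the Surface}

\begin{lemma}\label{lemma:RL}
For every $k\in\Z^n\setminus\{0\}$ and $f\in L^1(\Gamma)$,
\[
\lim_{\e\ra0}\int_\Gamma f(z)\,e^{2\pi i k\cdot z/\e}\,d\sigma_z=0.
\]
\end{lemma}

\begin{proof}
The functions $e_\e(x):=e^{2\pi i k\cdot x/\e}$ have modulus one. So it suffices to show that if $e_{\e_j}\ra h$ weakly-$*$ in $L^\infty(\Gamma)$ for some sequence $\e_j\ra0$, then $h=0$.

Take $U$ and $D$ as in \eqref{eq:local}, a function $\vp\in C_c^1(U)$, and a vector $a$ orthogonal to $k$. Since $a\cdot\nabla e_\e=0$, the divergence theorem for the field $\vp\,e_\e\,a$ reads
\begin{equation}\label{eq:key}
\int_\Gamma \vp\,(a\cdot\nu)\,e_\e\,d\sigma=-\int_D (a\cdot\nabla\vp)\,e_\e\,dx.
\end{equation}
The right side tends to zero by the Riemann--Lebesgue lemma in $\R^n$. Thus $\int_\Gamma\vp\,(a\cdot\nu)\,h\,d\sigma=0$ for all $\vp$, and so $(a\cdot\nu)h=0$ a.e.\ in $\Gamma\cap U$. Letting $a$ run through a basis of $k^\perp$, we see that at almost every point either $h=0$ or $\nu$ is parallel to $k$. By IDDC, $h=0$ a.e.
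\end{proof}

\subsection{Averaging under IDDC}

\begin{proof}[Proof of Theorem \ref{theorem:osc-int}]
Let
\[
g_N(z,y)=\sum_{|k|_\infty<N}c_{N,k}(z)\,e^{2\pi i k\cdot y}
\]
be the $N$-th Fej\'er mean of $g(z,\cdot)$. Then $|g_N|\leq G$, each $c_{N,k}$ lies in $L^1(\Gamma)$, and $c_{N,0}(z)=\int_{\T^n}g(z,y)\,dy$. By Lemma \ref{lemma:RL}, $\int_\Gamma g_N(z,z/\e)\,d\sigma_z$ tends to $\int_\Gamma c_{N,0}\,d\sigma$. Hence, for every $N$,
\[
\limsup_{\e\ra0}\left|\int_\Gamma g\left(z,\frac z\e\right)d\sigma_z-\int_\Gamma\int_{\T^n}g\,dy\,d\sigma\right|
\leq\int_\Gamma\max_{y}|g(z,y)-g_N(z,y)|\,d\sigma_z.
\]
The last integrand is at most $2G$, and by Fej\'er's theorem it tends to zero a.e.\ as $N\ra\infty$. Dominated convergence gives \eqref{eq:osc-int}.
\end{proof}

\section{Application to Oscillatory Dirichlet Data}\label{section:bdry-hom}

\subsection{Constant Coefficients}

For constant $A$, homogenization follows at once from a Poisson representation, as in \cite[Proposition 4.1]{KLSh}. An integrable kernel is enough.

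\begin{proposition}\label{proposition:const}
Let $\Omega$ be a bounded Lipschitz domain whose boundary satisfies IDDC, and let $g$ be as in Theorem \ref{theorem:bdry-hom}. Suppose that $A$ is constant and has a Poisson kernel $P$ in $\Omega$ with $\norm{P(x,\cdot)}_{L^1(\Gamma)}$ locally bounded in $x$. Then $u_\e$ converges locally uniformly to the solution with boundary data $\int_{\T^n}g(\cdot,y)\,dy$.
\end{proposition}

\begin{proof}
Theorem \ref{theorem:osc-int}, applied to $P(x,z)g(z,y)$, gives convergence at each $x\in\Omega$. The $u_\e$ are locally uniformly bounded, and hence locally equicontinuous by interior estimates.
\end{proof}

\subsection{Boundary Layer Correctors}

From now on, $A$, $\Omega$ and $g$ are as in Theorem \ref{theorem:bdry-hom}. After decreasing $\mu$, we may assume that $\mu<1$ and $A\in C^{0,\mu}$. Write $\cL_\e=-\nabla\cdot(A(\cdot/\e)\nabla)$ and $\overline{\cL}=-\nabla\cdot(\overline A\nabla)$, and denote their adjoints by $\cL_\e^*$ and $\overline{\cL}{}^*$. The cell correctors $\chi_k^*$, $1\leq k\leq n$, are the periodic $m\times m$ matrices of mean zero with
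\[
\nabla\cdot\big(A^*(y)\nabla(y_kI+\chi_k^*)\big)=0.
\]
By Schauder theory they are of class $C^{1,\mu}$.

We quote three standard facts. The first is the basic theorem of homogenization \cite{BLP}. The other two are from \cite{AL1}; see also \cite{S}.
\begin{enumerate}[(i)]
\item If $v_\e,\overline v\in H_0^1(\Omega;\R^m)$ and $\cL_\e^*v_\e=\overline{\cL}{}^*\overline v=F\in L^2(\Omega;\R^m)$, then $v_\e\ra\overline v$ in $L^2(\Omega)$.
\item If $\cL_\e u=0$ in $\Omega$ and $u=f$ on $\Gamma$, then
\begin{equation}\label{eq:max}
\norm{u}_{L^\infty(\Omega)}\leq C\norm{f}_{L^\infty(\Gamma)},\qquad |\nabla u(x)|\leq \frac{C\norm{f}_{L^\infty(\Gamma)}}{\dist(x,\Gamma)}.
\end{equation}
\item Let $D$ be $\Omega$ or a half-space, $z\in\p D$ and $0<r<r_0$. If $u\in H^1$ solves $\cL_\e u=0$ in $D\cap B_{2r}(z)$ and $u=f$ on $\p D\cap B_{2r}(z)$, then
\begin{equation}\label{eq:lip}
\begin{split}
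\norm{\nabla u}_{L^\infty(D\cap B_r(z))}&\leq\frac Cr\left(\fint_{D\cap B_{2r}(z)}|u|^2\right)^{1/2}\\
&\quad+C\left(r^{-1}\norm{f}_\infty+\norm{\nabla_{\tan}f}_\infty+r^{\mu/2}[\nabla_{\tan}f]_{C^{\mu/2}}\right),
\end{split}
\end{equation}
where the norms of $f$ are taken on $\p D\cap B_{2r}(z)$. For a half-space, $r_0=\infty$ by scaling.
\end{enumerate}
The constants in (ii) and (iii) are independent of $\e>0$, and they depend on $A$ only through $\lambda$ and $\norm{A}_{C^{0,\mu}}$. So the same estimates hold for $A^*$ and for all of its translates.

For $z\in\Gamma$ and $\theta\in\T^n$, put $H_z=\{y:\nu(z)\cdot y>0\}$, and consider the following problem for an $m\times m$ matrix $\Psi\in C^1(\overline{H_z})$:
\begin{equation}\label{eq:half}
\begin{cases}
\nabla\cdot(A^*(\theta+y)\nabla\Psi)=0&\text{in }H_z,\\
\Psi=0&\text{on }\p H_z,\\
\Psi-(\nu(z)\cdot y)I\ \text{ is bounded.}
\end{cases}
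\end{equation}
We shall obtain $\Psi$ as a limit of rescaled Dirichlet correctors. Let $\Psi_\e^{z,\theta}$ be the solution of
\[
\begin{cases}
\nabla\cdot(A^*(\theta+y)\nabla\Psi_\e^{z,\theta})=0&\text{in }\e^{-1}(\Omega-z),\\
\Psi_\e^{z,\theta}=(\nu(z)\cdot y)I&\text{on }\e^{-1}(\Gamma-z),
\end{cases}
\]
and set $M_\e(z,\theta):=\p_{\nu(z)}\Psi_\e^{z,\theta}(0)$. The matrix $(\nu(z)\cdot y)I+\nu_k(z)\chi_k^*(\theta+y)$ solves the same system. Applying the first estimate in \eqref{eq:max}, which is scale invariant, to the difference, we obtain the well-known bound (cf.\ \cite[Section 2]{KLS})
\begin{equation}\label{eq:bound}
|\Psi_\e^{z,\theta}(y)-(\nu(z)\cdot y)I|\leq C,
\end{equation}
with $C$ independent of $\e$, $z$, $\theta$ and $y$.

\begin{lemma}\label{lemma:half}
Problem \eqref{eq:half} has a unique solution $\Psi^{z,\theta}$, and it satisfies \eqref{eq:bound}. The matrix $M(z,\theta):=\p_{\nu(z)}\Psi^{z,\theta}(0)$ is continuous on $\Gamma\times\T^n$, and $M_\e\ra M$ uniformly as $\e\ra0$.
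\end{lemma}

\begin{proof}
The difference of two solutions is bounded and vanishes on $\p H_z$. Letting $r\ra\infty$ in \eqref{eq:lip} shows that it is zero. (This uniqueness argument is known; see \cite{SZ}.)

Now let $(\e_j,z_j,\theta_j)\ra(0,z,\theta)$. In any fixed ball about the origin, $\e_j^{-1}(\Gamma-z_j)$ is, for large $j$, the graph over $\p H_z$ of a function that tends to zero in $C^{1,\mu}$. By \eqref{eq:bound} and the Schauder estimates, the matrices $\Psi_{\e_j}^{z_j,\theta_j}$ are bounded in $C^{1,\mu}$, up to the boundary, in each such ball. After flattening the graphs, a subsequence therefore converges in $C^1_{\rm loc}(\overline{H_z})$. The limit satisfies \eqref{eq:half} and \eqref{eq:bound}. This proves existence and, by uniqueness, that
\begin{equation}\label{eq:cont}
M_{\e_j}(z_j,\theta_j)\ra M(z,\theta)\quad\text{whenever }(\e_j,z_j,\theta_j)\ra(0,z,\theta).
\end{equation}

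In particular, $M_\e\ra M$ pointwise. Given $(z_j,\theta_j)\ra(z,\theta)$, we may thus choose $\e_j<1/j$ with $|M_{\e_j}(z_j,\theta_j)-M(z_j,\theta_j)|<1/j$. Then \eqref{eq:cont} gives $M(z_j,\theta_j)\ra M(z,\theta)$, so $M$ is continuous. Since $\Gamma\times\T^n$ is compact, uniform convergence now follows from \eqref{eq:cont}.
\end{proof}

Define the $m\times m$ matrices $B(z,y)=A_{ij}(y)\nu_i(z)\nu_j(z)$ and $\overline B(z)=\overline A_{ij}\nu_i(z)\nu_j(z)$. The latter is invertible by ellipticity. The weight in \eqref{eq:gov} is the continuous function
\begin{equation}\label{eq:w}
w(z,y):=\overline B(z)^{-1}M(z,y)^{T}B(z,y).
\end{equation}

The next lemma is not needed for the convergence of $u_\e$. Its role is to express $M$ through the lifted problem of \cite{GM1}, which is how $w$ is defined in \cite{KLSh}.

\begin{lemma}\label{lemma:same}
Fix $z\in\Gamma$, and put $\nu=\nu(z)$ and $\cD=\nabla_\theta-\nu(\nu\cdot\nabla_\theta)+\nu\p_t$. Suppose that $\phi_1^*,\dots,\phi_n^*$ satisfy $\cD\phi_k^*\in L^2(\T^n\times(0,\infty))$ and
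\[
\cD\cdot\big(A^*(\theta+t\nu)\cD\phi_k^*\big)=0\quad\text{in }\T^n\times(0,\infty),\qquad\phi_k^*(\cdot,0)=-\chi_k^*.
\]
Then, for a.e.\ $\theta$,
\begin{equation}\label{eq:same}
M(z,\theta)=I+\nu_k\big(\p_t\phi_k^*(\theta,0)+\p_\nu\chi_k^*(\theta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y'+t\nu$ with $y'\perp\nu$, and set
\[
W_\theta(y):=tI+\nu_k\chi_k^*(\theta+y)+\nu_k\phi_k^*(\theta+y',t)-\Psi^{z,\theta}(y).
\]
By the chain rule and Fubini's theorem, for a.e.\ $\theta$ this matrix solves the system in \eqref{eq:half} and vanishes on $\p H_z$. Since $\p_t\phi_k^*=\nu\cdot\cD\phi_k^*\in L^2$, the Cauchy--Schwarz inequality gives $\norm{\phi_k^*(\cdot,t)}_{L^2(\T^n)}^2\leq C(1+t)$. With \eqref{eq:bound}, this yields $\int_{\T^n}|W_\theta(y)|^2d\theta\leq C(1+t)$. Squaring \eqref{eq:lip} and integrating in $\theta$, we get
\[
\int_{\T^n}|\nabla W_\theta(0)|^2\,d\theta\leq Cr^{-2}(1+r)\qquad\text{for all }r>0.
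\]
Hence $\p_\nu W_\theta(0)=0$ for a.e.\ $\theta$, which is \eqref{eq:same}.
\end{proof}

Thus \eqref{eq:w} is the weight of \cite[Subsection 4.3]{KLSh}. There the right side of \eqref{eq:same} and the factors $\overline B^{-1}$ and $B$ are written in the order of the scalar formula. For $m>1$, the identity \eqref{eq:green} below shows that their indices are to be contracted as in \eqref{eq:w}.

\subsection{Oscillating Coefficients}

We argue by duality. Fix $F\in C_c^\infty(\Omega;\R^m)$, and let $v_\e$ and $\overline v$ be as in (i). By Schauder theory both belong to $C^{1,\mu}(\overline\Omega)$. They vanish on $\Gamma$, so their gradients there are normal, and Green's formula reads
\begin{equation}\label{eq:green}
\begin{split}
\int_\Omega u_\e\cdot F\,dx&=\int_\Gamma\p_\nu v_\e(z)\cdot B\left(z,\frac z\e\right)g\left(z,\frac z\e\right)d\sigma_z,\\
\int_\Omega \overline u\cdot F\,dx&=\int_\Gamma\p_\nu\overline v(z)\cdot\overline B(z)\,\overline g(z)\,d\sigma_z.
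\end{split}
\end{equation}
For smooth boundary data this is an integration by parts. It extends to bounded data by bounded a.e.\ approximation in the Poisson integral.

\begin{lemma}\label{lemma:normal}
As $\e\ra0$, $\p_\nu v_\e(z)-M(z,z/\e)\,\p_\nu\overline v(z)\ra0$ uniformly on $\Gamma$.
\end{lemma}

\begin{proof}
Given $z\in\Gamma$, put
\[
\xi=\p_\nu\overline v(z),\qquad\ell(x)=\nu(z)\cdot(x-z),\qquad\Phi_\e(x)=\e\,\Psi_\e^{z,z/\e}\left(\frac{x-z}{\e}\right).
\]
Then $\cL_\e^*\Phi_\e=0$ in $\Omega$, $\Phi_\e=\ell I$ on $\Gamma$, and $\p_\nu\Phi_\e(z)=M_\e(z,z/\e)$. Also, $|\Phi_\e-\ell I|\leq C\e$ by \eqref{eq:bound}.

Let $r<r_0$ and $2r<\dist(\spt F,\Gamma)$. In $\Omega\cap B_{2r}(z)$, the function $v_\e-\Phi_\e\xi$ solves the homogeneous adjoint system, and
\[
|v_\e-\Phi_\e\xi|\leq|v_\e-\overline v|+|\overline v-\ell\xi|+|\ell\xi-\Phi_\e\xi|\leq|v_\e-\overline v|+Cr^{1+\mu}+C\e.
\]
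Its boundary value is $f=-\ell\xi$. On $\Gamma\cap B_{2r}(z)$ we have $|\ell|\leq Cr^{1+\mu}$, and $\nabla_{\tan}\ell=\nu(z)-(\nu(z)\cdot\nu)\nu$ is a $C^{0,\mu}$ function that vanishes at $z$. So the terms in \eqref{eq:lip} that involve $f$ are at most $Cr^\mu$. Therefore
\[
\left|\p_\nu v_\e(z)-M_\e\left(z,\frac z\e\right)\xi\right|\leq C\left(r^{-1-n/2}\norm{v_\e-\overline v}_{L^2(\Omega)}+\frac\e r+r^\mu\right),
\]
with $C$ independent of $z$, $\e$ and $r$. Let $\e\ra0$, using (i) and Lemma \ref{lemma:half}, and then let $r\ra0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bdry-hom}]
By \eqref{eq:green}, Lemma \ref{lemma:normal} and the identity $M^TB=\overline Bw$,
\[
\int_\Omega u_\e\cdot F\,dx=\int_\Gamma\p_\nu\overline v(z)\cdot\overline B(z)\,w\left(z,\frac z\e\right)g\left(z,\frac z\e\right)d\sigma_z+o(1).
\]
The function $\p_\nu\overline v(z)\cdot\overline B(z)w(z,y)g(z,y)$ is bounded, measurable, and continuous in $y$. By Theorem \ref{theorem:osc-int}, the right side converges to
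\[
\int_\Gamma\p_\nu\overline v\cdot\overline B\,\overline g\,d\sigma=\int_\Omega\overline u\cdot F\,dx.
\]
As $F$ is arbitrary, $u_\e\ra\overline u$ in the sense of distributions. By \eqref{eq:max}, the family $\{u_\e\}$ is uniformly bounded and locally equicontinuous, so the convergence is locally uniform.
\end{proof}

\end{document}
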